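\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}[section]
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Contact discontinuities with swirl: a short proof]{A short proof of the stability of axisymmetric contact discontinuities with nonzero swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bae and Yoon on steady axisymmetric Euler flows with background swirl and a contact discontinuity in an infinitely long perturbed nozzle. The streamlines are labelled by their entrance radii, and a single scalar function records both their positions and the unknown mass flux. Existence then follows from the implicit function theorem and one linear elliptic problem in a half-strip. The same linear problem yields the far-field behavior, with an exponential rate.
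\end{abstract}
\maketitle

\section{Introduction}
The density $\rho$, velocity $\mathbf u$ and pressure $p$ of an inviscid polytropic gas in steady motion satisfy the \emph{steady Euler system}
\begin{equation}\label{euler}
\operatorname{div}(\rho\mathbf u)=0,\qquad
\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=\mathbf 0,\qquad
\operatorname{div}(\rho\mathbf uB)=0.
\end{equation}
With the adiabatic exponent $\gamma>1$, the Bernoulli function, the entropy and the sound speed are
\[
B=\frac12|\mathbf u|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac p{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}}.
\]

\begin{definition}\label{def-cd}
Let a $C^1$ surface $\Gamma$ with unit normal $\mathbf n$ split a domain of $\mathbb R^3$ into two parts. Suppose that in each part $(\rho,\mathbf u,p)$ is a $C^1$ solution of \eqref{euler}, continuous up to $\Gamma$, with $\rho>0$. We call $\Gamma$ a \emph{contact discontinuity} if $\mathbf u\cdot\mathbf n=0$ on both sides, $p$ is continuous across $\Gamma$, and $\mathbf u$ jumps at every point of $\Gamma$.
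\end{definition}

Such a flow satisfies the Rankine--Hugoniot conditions, so it is a weak solution of \eqref{euler}. The surface $\Gamma$ is a free boundary.

Subsonic contact discontinuities in infinite planar nozzles were constructed in \cite{Bae,CHWX,CDY}. Bae and Park treated planar and axisymmetric flows by a Helmholtz decomposition \cite{BP2,BP3}, and Park \cite{Park} extended this method to a problem with two moving phases. Bae and Yoon \cite{BY} considered a swirling annular stream around a core at rest, in a nozzle with a perturbed wall. They proved existence and described the far field when the background swirl is below a threshold that does not depend on the size of the perturbation.

The proof in \cite{BY} uses three nested fixed point arguments in truncated nozzles: one for the two Helmholtz potentials, one for the free boundary, and one for the transported quantities. The truncation is then removed, and the far field is analyzed by a separate energy estimate. Our purpose is to prove the same theorem by one application of the implicit function theorem in a Banach space, directly on the infinite domain.

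We start from a known device, which is to take the height of the streamlines as the unknown. It goes back to Dubreil-Jacotin \cite{DJ} for water waves. It was used for the compressible Euler system by Chen, Chen and Feldman \cite{CCF}, and for contact discontinuities in \cite{Bae,WZ2,CDY}. The implicit function theorem was used to locate contact discontinuities by Chen, Xin and Zang \cite{CXZ} and by Weng and Zhang \cite{WZ2,WZ3}. The closest precedent for our approach is a remark after the main theorem of \cite{WZ3}, which points out that an annular stream around a resting core can be reduced to a second-order equation in Lagrangian coordinates. In that paper the cylinder is finite, the background has no swirl, and the mass flux distribution is prescribed at the entrance.

In the problem of \cite{BY}, the radial velocity is prescribed at the entrance and the mass flux is unknown. In the usual Lagrangian coordinates, both the width of the domain and the transported quantities would therefore depend on the solution. The proof below rests on three observations.
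\begin{itemize}
\item[(i)] If streamlines are labelled by their entrance radii, the domain is fixed and the transported quantities are given functions. The displacement of the streamlines vanishes at the entrance, so the entrance trace of the unknown is free to store the mass flux. With the choice \eqref{ansatz}, this trace cancels from the linearized problem.
\item[(ii)] It is enough to linearize at zero swirl. The swirling backgrounds are exact solutions, so Lipschitz dependence on the boundary data bounds the distance to them by the size of the perturbation alone.
\item[(iii)] Where the wall is straight, translates of a solution are solutions. The linear estimate, applied to the difference of two translates with a slowly varying cut-off, gives exponential convergence.
\end{itemize}
The cut-off in (iii) is a standard tool in estimates of Saint-Venant type, and translations are also used in \cite{CDY} to identify the downstream state. As in \cite{BP3,BY}, we handle the corners by reflection. The only results we quote are the implicit function and open mapping theorems and the linear elliptic theory recalled in Section~\ref{sec-lin}.

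Section~\ref{sec-main} states the problem and the theorem. Section~\ref{sec-ref} reduces the problem to a scalar equation in a half-strip, and Section~\ref{sec-lin} solves the linearized equation. The proofs of existence and of the far-field behavior are completed in Section~\ref{sec-proof}.

\section{Main theorem}\label{sec-main}
Let $(x,r,\theta)$ be cylindrical coordinates about the $x_1$-axis, with $x=x_1$, and write $\mathbf u=u_1\mathbf e_1+u_r\mathbf e_r+u_\theta\mathbf e_\theta$. A flow is \emph{axisymmetric} if $\rho,u_1,u_r,u_\theta,p$ do not depend on $\theta$. We denote the usual H\"older norm on a set $E$ by $\|\cdot\|_{k,\alpha,E}$. The space $C^{k,\alpha}(\overline E)$ consists of the functions for which this norm is finite, also when $E$ is unbounded. Put $I=(\frac12,1)$ and $\mathbb R^+=(0,\infty)$.

Fix positive constants $\rho_0^\pm,p_0^-,u_0$, and let $\beta_0\in\mathbb R$. The background state is $(\rho_0^-,\mathbf 0,p_0^-)$ for $r<\frac12$ and $(\rho_0^+,\mathbf u_0,p_0^+)$ for $r>\frac12$, where
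\[
\mathbf u_0=u_0\mathbf e_1+\beta_0\mathbf e_\theta,\qquad p_0^+(r)=p_0^-+\rho_0^+\beta_0^2\ln(2r).
\]
The entropy and Bernoulli function of its outer layer are
\[
S_0^+(r)=\frac{p_0^+(r)}{(\rho_0^+)^\gamma},\qquad
B_0^+(r)=\frac{u_0^2+\beta_0^2}2+\frac{\gamma p_0^+(r)}{(\gamma-1)\rho_0^+}.
\]
Following \cite{BY}, we call a flow \emph{pseudo-subsonic} if
\begin{equation}\label{pseudo}
\inf\left(1-\frac{u_1^2+u_r^2}{c^2}-\frac{(u_1^2+u_r^2)u_\theta^2}{4c^4}\right)>0.
\end{equation}
Our standing assumption is
\begin{equation}\label{kappa}
\kappa:=1-\frac{u_0^2}{c_*^2}>0,\qquad\text{where}\quad c_*^2:=\frac{\gamma p_0^-}{\rho_0^+}.
\end{equation}
Letting $r\downarrow\frac12$ shows that \eqref{kappa} holds whenever the background is pseudo-subsonic, as is assumed in \cite{BY}.

\begin{problem}\label{prob}
Fix $\alpha\in(0,1)$ and $L_0>0$. Let $R\in C^{2,\alpha}([0,\infty))$ and $S_{\rm en},\beta_{\rm en},u_r^{\rm en}\in C^{1,\alpha}(\overline I)$ satisfy
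\begin{equation}\label{compat}
\begin{gathered}
R(0)=1,\qquad R'(0)=0,\qquad R(x)=R_\infty\quad\text{for }x>L_0,\\
u_r^{\rm en}=(u_r^{\rm en})'=0\quad\text{at }r=\tfrac12\text{ and }r=1,
\end{gathered}
\end{equation}
and set
\[
\sigma:=\|R-1\|_{2,\alpha,\mathbb R^+}+\|(S_{\rm en}-S_0^+,\ \beta_{\rm en}-\beta_0,\ u_r^{\rm en})\|_{1,\alpha,I}.
\]
Find $g_D:[0,\infty)\to(0,1)$ with $g_D(0)=\frac12$ and $g_D<R$, and an axisymmetric $C^1$ solution of \eqref{euler} in
\[
\mathcal N_{g_D}^+:=\{x>0,\ g_D(x)<r<R(x)\}\subset\mathbb R^3,
\]
such that \eqref{pseudo} holds, $\rho>0$ up to the boundary, and
\begin{equation}\label{bc}
\left\{\begin{aligned}
(S,B,u_\theta,u_r)=(S_{\rm en},B_0^+,\beta_{\rm en},u_r^{\rm en})\quad&\text{on }x=0,\\
\mathbf u\cdot\mathbf n=0\quad&\text{on }r=R(x),\\
\mathbf u\cdot\mathbf n=0,\quad p=p_0^-\quad&\text{on }r=g_D(x).
\end{aligned}\right.
\end{equation}
\end{problem}

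The solution we construct has $u_1>0$. Extended by $(\rho_0^-,\mathbf 0,p_0^-)$ to $r<g_D(x)$, it is thus a flow in the whole nozzle with the contact discontinuity $r=g_D(x)$.

\begin{convention}
By \emph{the data} we mean $(\rho_0^+,u_0,p_0^-,\gamma,\alpha)$. The letter $C$ stands for positive constants that depend only on the data. We always take $|\beta_0|\le1$.
\end{convention}

\begin{theorem}\label{main}
Assume \eqref{kappa} and \eqref{compat}.
\begin{itemize}
\item[(a)] (Existence) There are $\bar\beta,\sigma_1>0$, depending only on the data, such that for $|\beta_0|\le\bar\beta$ and $\sigma\le\sigma_1$, Problem~\ref{prob} has a solution with
\begin{equation}\label{est-a}
\|g_D-\tfrac12\|_{2,\alpha,\mathbb R^+}+\|(\rho,\mathbf u,p)-(\rho_0^+,\mathbf u_0,p_0^+)\|_{1,\alpha,\mathcal N_{g_D}^+}\le C\sigma.
\end{equation}
\item[(b)] (Asymptotic state) There are $\bar\beta_2\in(0,\bar\beta]$, $\sigma_2\in(0,\sigma_1]$ and $\mu>0$, depending only on the data, such that for $|\beta_0|\le\bar\beta_2$, $\sigma\le\sigma_2$ and all $L\ge L_0$, this solution satisfies
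\begin{multline}\label{est-b}
\|g_D'\|_{1,\alpha,(L,\infty)}+\|u_r\|_{1,\alpha,\mathcal N_{g_D}^+\cap\{x>L\}}\\
+\Big\|\partial_rp-\frac{\rho u_\theta^2}r\Big\|_{0,\alpha,\mathcal N_{g_D}^+\cap\{x>L\}}\le C\sigma e^{-\mu(L-L_0)}.
\end{multline}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 2.1]{BY}. There, $S_{\rm en}-S_0^+$ and $\beta_{\rm en}-\beta_0$ are measured in $C^{2,\alpha}$, the function $u_r^{\rm en}$ vanishes near both ends of $I$, and the constants may also depend on $L_0$ and $R_\infty$. Part (b) of that theorem says that the three quantities in \eqref{est-b} tend to zero in $C^1$, $C^1$ and $C^0$, without a rate. In both theorems the bounds on $|\beta_0|$ are independent of $\sigma$ and are not explicit.
\end{remark}

\section{Reformulation of Problem~\ref{prob} via streamline coordinates}\label{sec-ref}
Let $Q=\mathbb R^+\times I$, with coordinates $(x,s)$. Subscripts $x$ and $s$ denote partial derivatives. We describe the streamline entering at radius $s$ by $r=\Phi(x,s)$. It carries a mass flux density $m(s)$ and the values $\mathcal W(s)=(S,B,\Lambda)(s)$, where $\Lambda=ru_\theta$. Accordingly, we consider triples
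\[
Z=(\Phi,m,\mathcal W)\in C^{2,\alpha}(\overline Q)\times C^{1,\alpha}(\overline I)\times[C^{1,\alpha}(\overline I)]^3,
\]
and let $\|Z\|$ be the sum of the norms of the components. The background with swirl $\beta_0$ corresponds to
\[
Z^{\beta_0}:=(s,\ \rho_0^+u_0s,\ \mathcal W^{\beta_0}),\qquad
\mathcal W^{\beta_0}:=(S_0^+(s),B_0^+(s),\beta_0s).
\]
We write $Z^0$ and $\mathcal W^0$ for the case of zero swirl. Then $\mathcal W^0$ is constant, and $\|Z^{\beta_0}-Z^0\|\le C|\beta_0|$.

For $Z$ near $Z^0$, put $J=m/(\Phi\Phi_s)$ and let $\rho$ be the root near $\rho_0^+$ of Bernoulli's law
\begin{equation}\label{bern}
\frac{J^2(1+\Phi_x^2)}{2\rho^2}+\frac\gamma{\gamma-1}S\rho^{\gamma-1}=B-\frac{\Lambda^2}{2\Phi^2}.
\end{equation}
Define $\mathcal U(Z)=(\rho,u_1,u_r,u_\theta,p)$ on $Q$ by
\begin{equation}\label{flow}
u_1=\frac J\rho,\qquad u_r=u_1\Phi_x,\qquad u_\theta=\frac\Lambda\Phi,\qquad p=S\rho^\gamma,
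\end{equation}
and set
\begin{equation}\label{E}
\mathcal E(Z):=J\,\partial_xu_r+\frac{p_s}{\Phi_s}-\frac{\rho u_\theta^2}\Phi.
\end{equation}

\begin{lemma}\label{lem-flow}
There is an open ball $\mathcal B$ centered at $Z^0$, depending only on the data, with the following properties.
\begin{itemize}
\item[(i)] The maps $\mathcal U:\mathcal B\to[C^{1,\alpha}(\overline Q)]^5$ and $\mathcal E:\mathcal B\to C^{0,\alpha}(\overline Q)$ are smooth, with bounded first and second derivatives. If $Z^{\beta_0}\in\mathcal B$, then
\[
\mathcal U(Z^{\beta_0})=(\rho_0^+,u_0,0,\beta_0,p_0^+(s)),\qquad\mathcal E(Z^{\beta_0})=0.
\]
\item[(ii)] For $Z\in\mathcal B$, the functions $\rho,u_1,p$ are positive on $\overline Q$, \eqref{pseudo} holds, and $\|\Phi-s\|_{2,\alpha,Q}\le\frac14$. The map $\Psi(x,s)=(x,\Phi(x,s))$ is a $C^2$ diffeomorphism of $\overline Q$ onto its image, and $\Psi^{-1}$ is $2$-Lipschitz.
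\item[(iii)] If $Z\in\mathcal B$ and $\mathcal E(Z)=0$, then $\mathcal U(Z)\circ\Psi^{-1}$ is an axisymmetric solution of \eqref{euler} in $\{x>0,\ \Phi(x,\frac12)<r<\Phi(x,1)\}$. On each surface $r=\Phi(x,s)$ its velocity is tangential, and its entropy and Bernoulli function equal $S(s)$ and $B(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Equation \eqref{bern} involves $Z$ only through the three quantities $J^2(1+\Phi_x^2)$, $S$ and $B-\Lambda^2/(2\Phi^2)$. At $Z^0$ they are constants, $\rho_0^+$ is a root, and the $\rho$-derivative of the left side at this root is $(c_*^2-u_0^2)/\rho_0^+>0$. Near these constants the root is therefore locally unique and is given by a convergent power series in the three quantities.

Products, inverses and convergent power series define analytic maps in the Banach algebra $C^{1,\alpha}(\overline Q)$, and likewise in $C^{0,\alpha}(\overline Q)$. So $\mathcal U$ and $\mathcal E$ are analytic near $Z^0$, and their first two derivatives are bounded on a small ball. At $Z^{\beta_0}$ we have $J=\rho_0^+u_0$, and $\rho_0^+$ solves \eqref{bern}. This gives the formula for $\mathcal U(Z^{\beta_0})$, and $\mathcal E(Z^{\beta_0})=(p_0^+)'(s)-\rho_0^+\beta_0^2/s=0$.

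(ii) At $Z^0$, the functions $\rho,u_1,p$ are positive constants and the expression in \eqref{pseudo} equals $\kappa$. The first assertions follow by shrinking $\mathcal B$. Then $\Psi-\mathrm{id}$ is $\frac12$-Lipschitz on the convex set $\overline Q$, which gives the rest.

(iii) The last assertion follows from \eqref{bern} and \eqref{flow}. Regard $s$ as a function of $(x,r)$, and let $M$ be a primitive of $m$. Since $\partial_rs=1/\Phi_s$ and $\partial_xs=-\Phi_x/\Phi_s$, we have
\[
r\rho u_1=\partial_r\big(M(s)\big),\qquad r\rho u_r=-\partial_x\big(M(s)\big).
\]
Hence $\operatorname{div}(\rho\mathbf u)=0$. For $F\in C^1(Q)$ and $\widehat F=F\circ\Psi^{-1}$, the chain rule gives
\begin{equation}\label{chain}
(\rho\mathbf u\cdot\nabla\widehat F)\circ\Psi=JF_x,\qquad(\partial_r\widehat F)\circ\Psi=\frac{F_s}{\Phi_s}.
\end{equation}
So $\mathbf u\cdot\nabla$ annihilates $S$, $B$ and $\Lambda$, and in particular $\operatorname{div}(\rho\mathbf uB)=0$.

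It remains to show that $\mathbf M:=\rho(\mathbf u\cdot\nabla)\mathbf u+\nabla p$ vanishes. By \eqref{chain}, $\mathbf M\cdot\mathbf e_r=\mathcal E(Z)\circ\Psi^{-1}=0$. Moreover,
\[
\mathbf M\cdot\mathbf e_\theta=\frac\rho r\,\mathbf u\cdot\nabla\Lambda=0,\qquad
\mathbf M\cdot\mathbf u=\rho\,\mathbf u\cdot\nabla B-\frac{\rho^\gamma}{\gamma-1}\,\mathbf u\cdot\nabla S=0.
\]
As $u_1>0$, the vectors $\mathbf e_r,\mathbf e_\theta,\mathbf u$ span $\mathbb R^3$. Thus $\mathbf M=\mathbf 0$.
\end{proof}

Next we linearize at $Z^0$. Set
\[
\mathcal Lv:=\kappa v_{xx}+v_{ss}-\frac{v_s}s,\qquad\lambda:=\frac{\rho_0^+u_0^2}\kappa.
\]

\begin{lemma}\label{lem-lin}
Let $v\in C^{2,\alpha}(\overline Q)$ and $a\in C^{2,\alpha}(\overline I)$. Denote by a dot the derivative at $Z^0$ in the direction
\[
(\dot\Phi,\dot m,\dot{\mathcal W})=\Big(\frac{v-a(s)}s,\ -\rho_0^+u_0a'(s),\ 0\Big).
\]
Then, for every choice of $a$,
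\begin{equation}\label{lin}
\dot{\mathcal E}=\frac\lambda s\,\mathcal Lv,\qquad\dot u_r=\frac{u_0}s\,v_x,\qquad\dot p=\frac\lambda s\,v_s.
\end{equation}
\end{lemma}

\begin{proof}
At $Z^0$ we have $\Phi=s$ and $u_r=u_\theta=0$, while $J,\rho,u_1,p$ are constant. Thus $\dot u_r=u_0\dot\Phi_x=u_0v_x/s$. The variation of $\Phi\Phi_s$ is $(s\dot\Phi)_s=v_s-a'$, so the identity $J\Phi\Phi_s=m$ gives
\[
s\dot J=-\rho_0^+u_0a'-\rho_0^+u_0(v_s-a')=-\rho_0^+u_0v_s.
\]
Since $\dot{\mathcal W}=0$, we have $\dot p=c_*^2\dot\rho$, and \eqref{bern} gives $\rho_0^+u_0\dot u_1+\dot p=0$. Hence
\[
\dot J=u_0\dot\rho+\rho_0^+\dot u_1=-\frac\kappa{u_0}\,\dot p.
\]
Comparing the two formulas for $\dot J$, we get $\dot p=\lambda v_s/s$. Finally,
\[
\dot{\mathcal E}=\rho_0^+u_0\,\partial_x\dot u_r+\partial_s\dot p=\frac\lambda s\,\mathcal Lv.\qedhere
\]
\end{proof}

The function $a$ drops out of \eqref{lin} because it only relabels the streamlines of a uniform flow. We use this freedom to enforce $\Phi(0,s)=s$, by taking $a=v(0,\cdot)$. That is, we define
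\begin{equation}\label{ansatz}
Z[v,\mathcal W]:=\Big(s+\frac{v(x,s)-v(0,s)}s,\ \ \rho_0^+u_0\big(s-v_s(0,s)\big),\ \ \mathcal W\Big).
\end{equation}
This is a continuous affine function of $(v,\mathcal W)$, and $Z[0,\mathcal W^{\beta_0}]=Z^{\beta_0}$. The entrance conditions prescribe
\[
\mathcal W_{\rm en}:=(S_{\rm en}(s),B_0^+(s),s\beta_{\rm en}(s)),
\]
so the only unknown left is $v$.

\begin{theorem}\label{thm-v}
Assume \eqref{kappa} and \eqref{compat}. There are $\bar\beta,\sigma_1>0$, depending only on the data, such that for $|\beta_0|\le\bar\beta$ and $\sigma\le\sigma_1$ there is a function $v$ with $\|v\|_{2,\alpha,Q}\le C\sigma$ for which $Z=Z[v,\mathcal W_{\rm en}]$ lies in $\mathcal B$ and
\begin{equation}\label{bvp}
\left\{\begin{aligned}
\mathcal E(Z)&=0&&\text{in }Q,\\
u_r(Z)&=u_r^{\rm en}&&\text{on }x=0,\\
p(Z)&=p_0^-&&\text{on }s=\tfrac12,\\
v&=R-1&&\text{on }s=1.
\end{aligned}\right.
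\end{equation}
\end{theorem}

Theorem~\ref{thm-v} is proved in Section~\ref{sec-ift}, after we solve the linearization of \eqref{bvp}.

\section{The linear problem in the half-strip}\label{sec-lin}
We build the compatibility conditions at the two corners of $Q$ into the function spaces. Let
\begin{align*}
Y_1&:=\{h\in C^{1,\alpha}(\overline I):\ h=h'=0\text{ on }\partial I\},\\
Y_2&:=\{h\in C^{1,\alpha}([0,\infty)):\ h'(0)=0\},\\
Y_3&:=\{h\in C^{2,\alpha}([0,\infty)):\ h'(0)=0\},
\end{align*}
and define the Banach spaces
\[
X:=\{v\in C^{2,\alpha}(\overline Q):\ v_x(0,\cdot)\in Y_1\},\qquad
Y:=C^{0,\alpha}(\overline Q)\times Y_1\times Y_2\times Y_3.
\]
Every $v\in X$ has $v_x=v_{xs}=0$ at both corners. Hence
\[
\mathcal Tv:=\big(\mathcal Lv,\ v_x(0,\cdot),\ v_s(\cdot,\tfrac12),\ v(\cdot,1)\big)
\]
defines a bounded operator from $X$ to $Y$.

\begin{proposition}\label{prop}
The operator $\mathcal T:X\to Y$ is an isomorphism. In particular,
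\begin{equation}\label{schauder}
\|v\|_{2,\alpha,Q}\le C\|\mathcal Tv\|_Y\qquad\text{for all }v\in X.
\end{equation}
\end{proposition}

Besides the weak maximum principle, we use two facts about a uniformly elliptic operator $\mathcal M=\sum a_{ij}\partial_{ij}$ with $C^{0,\alpha}$ coefficients.
\begin{itemize}
\item On a smooth bounded domain, the problem $\mathcal Mw=f\in C^{0,\alpha}$ with zero boundary values has a solution that is $C^{2,\alpha}$ up to the boundary \cite[Theorem 6.14]{GT}.
\item Let $\Sigma$ be a strip parallel to the $x$-axis, and put $K_j=\Sigma\cap\{|x-x_0|<j\}$. If $w\in C^{2,\alpha}(\overline{K_2})$ vanishes on $\partial\Sigma\cap\overline{K_2}$, then
\[
\|w\|_{2,\alpha,K_1}\le C_0\big(\sup\nolimits_{K_2}|w|+\|\mathcal Mw\|_{0,\alpha,K_2}\big).
\]
Here $C_0$ depends only on $\alpha$, the width of $\Sigma$, the ellipticity constant and the $C^{0,\alpha}$ norms of the coefficients \cite[Corollaries 6.3 and 6.7]{GT}.
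\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop}]
By the open mapping theorem, it suffices to show that $\mathcal Tv=(f,h_1,h_2,h_3)$ has exactly one solution for each right side in $Y$. The norm of $\mathcal T^{-1}$ then depends only on $\kappa$ and $\alpha$.

\textbf{1.} We first remove the boundary data. Extend $h_1$ by zero to a function in $C^{1,\alpha}(\mathbb R)$. Then $v_1(x,s)=\int_1^{s+x}h_1(t)\,dt$ belongs to $X$, and $\partial_xv_1(0,\cdot)=h_1$. After subtracting $\mathcal Tv_1\in Y$ from the right side, we may assume that $h_1=0$.

The even extensions of $h_2$ and $h_3$ lie in $C^{1,\alpha}(\mathbb R)$ and $C^{2,\alpha}(\mathbb R)$, respectively. Put
\[
H(x,s)=\frac12\int_{x-(s-1/2)}^{x+(s-1/2)}h_2(t)\,dt,\qquad
v_2(x,s)=H(x,s)-H(x,1)+h_3(x).
\]
The function $v_2$ is in $C^{2,\alpha}(\mathbb R\times\overline I)$ and is even in $x$. So $v_2\in X$, and $\mathcal Tv_2=(\mathcal Lv_2,0,h_2,h_3)$. We may therefore assume that $h_1=h_2=h_3=0$.

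\textbf{2.} In the variable $y=s^2-\frac14\in(0,\frac34)$ we have $\mathcal L=\kappa\partial_x^2+(1+4y)\partial_y^2$. Extend $f$ evenly in $x$ and in $y$ to the strip $\Sigma=\mathbb R\times(-\frac34,\frac34)$, and consider
\begin{equation}\label{dir}
\mathcal Mw:=\kappa\,\partial_x^2w+(1+4|y|)\,\partial_y^2w=f\quad\text{in }\Sigma,\qquad w=0\quad\text{on }\partial\Sigma.
\end{equation}
The coefficients are Lipschitz, and $f\in C^{0,\alpha}(\overline\Sigma)$.

Problem \eqref{dir} has at most one bounded classical solution. Indeed, $q=x^2+1-y^2$ is positive on $\overline\Sigma$, tends to infinity with $|x|$, and satisfies $\mathcal Mq\le2\kappa-2<0$. By the maximum principle on long rectangles, a bounded solution with $f=0$ obeys $|w|\le\varepsilon q$ for every $\varepsilon>0$.

For existence, choose smooth bounded domains $\Sigma_n$ with $\Sigma\cap\{|x|<n\}\subset\Sigma_n\subset\Sigma$, and solve $\mathcal Mw_n=f$ in $\Sigma_n$ with zero boundary values. Since $\mathcal M(1-y^2)\le-2$, the maximum principle gives $|w_n|\le\frac12(1-y^2)\sup|f|$. The local estimate above then bounds $w_n$ in $C^{2,\alpha}$ on $\Sigma\cap\{|x|<n-2\}$, uniformly in $n$. A subsequence converges locally in $C^2$ to a solution $w\in C^{2,\alpha}(\overline\Sigma)$ of \eqref{dir}.

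\textbf{3.} By uniqueness, $w$ is even in $x$ and in $y$. Its restriction to $x,y\ge0$ therefore gives $v\in X$ with $\mathcal Tv=(f,0,0,0)$. Conversely, suppose that $v\in X$ and $\mathcal Tv=0$. By the two Neumann conditions, the even extension of $v$ in $x$ and $y$ is a bounded $C^2$ solution of \eqref{dir} with $f=0$. Hence $v=0$.
\end{proof}

\section{The free boundary problem in the nozzle}\label{sec-proof}

\subsection{Proof of Theorem~\ref{thm-v}}\label{sec-ift}
Let $D=[C^{1,\alpha}(\overline I)]^3\times Y_1\times Y_3$ and $d^{\beta_0}=(\mathcal W^{\beta_0},0,0)\in D$. For $v\in X$ near $0$ and $d=(\mathcal W,h_1,h_3)\in D$ near $d^0$, the triple $Z=Z[v,\mathcal W]$ lies in $\mathcal B$. On such a neighborhood we define
\[
\mathcal F(v,d):=\Big(\mathcal E(Z),\ \ u_r(Z)|_{x=0}-h_1,\ \ p(Z)|_{s=1/2}-p_0^-,\ \ v|_{s=1}-h_3\Big).
\]

We check that $\mathcal F$ takes values in $Y$. Since $\Phi_x=v_x/s$, both $\Phi_x$ and $\Phi_{xs}$ vanish at the two corners. Hence the trace of $u_r=u_1\Phi_x$ on $x=0$ lies in $Y_1$. For fixed $s$, the pressure is a smooth function of $(\Phi,\Phi_s,\Phi_x^2)$. The $x$-derivative of this triple vanishes at the corners, so the third component of $\mathcal F$ lies in $Y_2$. The fourth lies in $Y_3$ because $v_x(0,1)=0$.

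By Lemma~\ref{lem-flow}(i), $\mathcal F$ is smooth and $\mathcal F(0,d^{\beta_0})=0$ for all small $\beta_0$. By Lemma~\ref{lem-lin} with $a=v(0,\cdot)$,
\[
\partial_v\mathcal F(0,d^0)=\operatorname{diag}\Big(\frac\lambda s,\ \frac{u_0}s,\ 2\lambda,\ 1\Big)\,\mathcal T.
\]
The diagonal factor is an automorphism of $Y$, so this derivative is an isomorphism by Proposition~\ref{prop}. The implicit function theorem gives balls $D_*\subset D$ about $d^0$ and $X_*\subset X$ about $0$, and a Lipschitz map $V:D_*\to X_*$, such that $V(d)$ is the only zero of $\mathcal F(\cdot,d)$ in $X_*$. The map $\mathcal F$ and the point $d^0$ depend only on the data, and hence so do these balls and the Lipschitz constant.

By \eqref{compat}, $d_{\rm en}:=(\mathcal W_{\rm en},u_r^{\rm en},R-1)$ belongs to $D$. Moreover,
\[
\|d_{\rm en}-d^{\beta_0}\|_D\le C\sigma,\qquad\|d^{\beta_0}-d^0\|_D\le C|\beta_0|.
\]
Choose $\bar\beta$ and $\sigma_1$ so small that these bounds place $d^{\beta_0}$ and $d_{\rm en}$ in $D_*$. Then $v=V(d_{\rm en})$ solves \eqref{bvp}. Uniqueness in $X_*$ gives $V(d^{\beta_0})=0$, and therefore
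\[
\|v\|_{2,\alpha,Q}=\|V(d_{\rm en})-V(d^{\beta_0})\|_{2,\alpha,Q}\le C\sigma.
\]
This proves Theorem~\ref{thm-v}.\qed

\subsection{Proof of Theorem~\ref{main}(a)}
Let $v$ and $Z=(\Phi,m,\mathcal W_{\rm en})$ be given by Theorem~\ref{thm-v}, and set $g_D=\Phi(\cdot,\frac12)$. By \eqref{ansatz}, $\Phi(0,s)=s$. Since $v(0,1)=R(0)-1=0$, we also have $\Phi(\cdot,1)=R$. Thus $g_D(0)=\frac12$, and Lemma~\ref{lem-flow}(ii) gives $\frac14\le g_D\le\frac34$ and $g_D<R$.

By Lemma~\ref{lem-flow}, $\mathcal U(Z)\circ\Psi^{-1}$ is a pseudo-subsonic solution of \eqref{euler} in $\mathcal N_{g_D}^+$ with positive density, and it satisfies both slip conditions. The entrance conditions for $S$, $B$ and $u_\theta$ hold by the choice of $\mathcal W_{\rm en}$. The two remaining conditions in \eqref{bc} are part of \eqref{bvp}. So we have a solution of Problem~\ref{prob}.

To estimate it, note that $\Psi^{-1}$ preserves $x$ and is $2$-Lipschitz, and that its derivative $(D\Psi)^{-1}\circ\Psi^{-1}$ has $C^{0,\alpha}$ norm at most $C$. Also, $\mathbf e_r$, $\mathbf e_\theta$ and their derivatives are bounded and Lipschitz on $\{r\ge\frac14\}$. Consequently, for functions $F$ on $Q$,
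\begin{equation}\label{transfer}
\|F\circ\Psi^{-1}\|_{k,\alpha,\mathcal N_{g_D}^+\cap\{x>L\}}\le C\|F\|_{k,\alpha,Q\cap\{x>L\}}\qquad(k=0,1,\ L\ge0).
\end{equation}
Since $\|Z-Z^{\beta_0}\|\le C\sigma$, Lemma~\ref{lem-flow}(i) gives
\[
\|\Phi-s\|_{2,\alpha,Q}+\|\mathcal U(Z)-(\rho_0^+,u_0,0,\beta_0,p_0^+(s))\|_{1,\alpha,Q}\le C\sigma.
\]
Here $p_0^+(s)$ may be replaced by $p_0^+(\Phi)$, because their difference $\rho_0^+\beta_0^2\ln(\Phi/s)$ has $C^{1,\alpha}$ norm at most $C\sigma$. Now \eqref{est-a} follows from \eqref{transfer}.\qed

\subsection{Proof of Theorem~\ref{main}(b)}
For $t\ge0$, write $\tau_tF(x,s)=F(x+t,s)$ and $\tau_tZ=(\tau_t\Phi,m,\mathcal W_{\rm en})$, with $m$ unchanged. Translation does not increase H\"older norms on $Q$. Hence $\tau_tZ\in\mathcal B$ and
\begin{equation}\label{close}
\|\tau_tZ-Z^0\|\le\|Z-Z^0\|\le C(|\beta_0|+\sigma).
\end{equation}
Formulas \eqref{bern}--\eqref{E} are local and do not contain $x$ explicitly. So for every $t\ge0$,
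\begin{equation}\label{translate}
\mathcal E(\tau_tZ)=0,\qquad p(\tau_tZ)|_{s=1/2}=p_0^-.
\end{equation}

Fix $h>0$ and $t\ge L_0$, and put $z=\tau_{t+h}v-\tau_tv$. Then $z(\cdot,1)=0$, since $R$ is constant on $[L_0,\infty)$, and
\[
\tau_{t+h}Z-\tau_tZ=(z/s,0,0).
\]
By \eqref{translate}, the derivatives of $\mathcal E$ and $p|_{s=1/2}$ in this direction have mean zero along the segment from $\tau_tZ$ to $\tau_{t+h}Z$. By \eqref{close} and the bound on second derivatives in Lemma~\ref{lem-flow}(i), they differ from the corresponding derivatives at $Z^0$ by at most $C(|\beta_0|+\sigma)\|z\|_{2,\alpha,Q}$. Lemma~\ref{lem-lin} with $a=0$ therefore gives
\begin{equation}\label{small}
\|\mathcal Lz\|_{0,\alpha,Q}+\|z_s(\cdot,\tfrac12)\|_{1,\alpha,\mathbb R^+}\le C(|\beta_0|+\sigma)\|z\|_{2,\alpha,Q}.
\end{equation}

Fix a smooth function $\eta$ on $[0,\infty)$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For $\ell\ge1$, let $\chi(x)=\eta(x/\ell)$. Then $\|\chi\|_{1,\alpha,\mathbb R^+}\le C$ and $\|\chi'\|_{1,\alpha,\mathbb R^+}\le C/\ell$. Moreover, $\chi z\in X$ and
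\[
\mathcal T(\chi z)=\big(\chi\mathcal Lz+2\kappa\chi'z_x+\kappa\chi''z,\ \ 0,\ \ \chi z_s(\cdot,\tfrac12),\ \ 0\big).
\]
From \eqref{schauder} and \eqref{small} we obtain
\[
\|\tau_\ell z\|_{2,\alpha,Q}\le\|\chi z\|_{2,\alpha,Q}\le C_*\big(\ell^{-1}+|\beta_0|+\sigma\big)\|z\|_{2,\alpha,Q},
\]
where $C_*\ge1$ depends only on the data. Choose
\[
\ell=6C_*,\qquad\bar\beta_2=\min\{\bar\beta,\ell^{-1}\},\qquad\sigma_2=\min\{\sigma_1,\ell^{-1}\},\qquad\mu=\frac{\ln2}\ell.
\]
Then replacing $t$ by $t+\ell$ multiplies $\|\tau_{t+h}v-\tau_tv\|_{2,\alpha,Q}$ by at most $\frac12$. This norm never exceeds $2\|v\|_{2,\alpha,Q}\le C\sigma$, so iteration yields
\[
\|\tau_{L+h}v-\tau_Lv\|_{2,\alpha,Q}\le C\sigma e^{-\mu(L-L_0)}\qquad\text{for all }L\ge L_0,\ h>0.
\]

By the Cauchy criterion, $\tau_Lv$ converges in $C^{2,\alpha}(\overline Q)$ as $L\to\infty$. The limit $v_\infty$ is invariant under every $\tau_h$, so it does not depend on $x$. Letting $h\to\infty$ in the last estimate and using $\Phi_x=v_x/s$, we get
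\begin{equation}\label{decay}
\|\Phi_x\|_{1,\alpha,Q\cap\{x>L\}}\le C\|\tau_Lv-v_\infty\|_{2,\alpha,Q}\le C\sigma e^{-\mu(L-L_0)}.
\end{equation}
Finally, by \eqref{flow}, \eqref{chain} and $\mathcal E(Z)=0$, the three quantities in \eqref{est-b} are given in the variables $(x,s)$ by
\[
\Phi_x(\cdot,\tfrac12),\qquad u_1\Phi_x,\qquad-J\,\partial_x(u_1\Phi_x).
\]
Since $u_1$ and $J$ have $C^{1,\alpha}$ norms at most $C$, the estimate \eqref{est-b} follows from \eqref{decay} and \eqref{transfer}.\qed

\end{document}
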